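\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{Quantitative derivation of linear elasticity with concentrated loads for nonlinear elastic bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Point and line forces produce solutions of linear elasticity with infinite energy, to which the usual variational justification of that theory does not apply. We derive these solutions from nonlinear elasticity, with the optimal error. Let a free or clamped Lipschitz body in dimension $n=2$ or $3$ be loaded by an arbitrary measure of total variation $\e$. If the energy density grows like a power $p>n$, then minimizers $y$ and the linear solution $u$ satisfy $\int|\nabla y-R(I+\nabla u)|^q\,dx\le C\e^{n/(n-1)}$ for a rotation $R$ and all $q$ slightly below $n/(n-1)$. The bound is attained whenever the load has an atom. The energy density may blow up as the determinant vanishes, and no convexity or smallness is assumed. For a wedge, half-space or whole space carrying a point force of any size, we show that every equilibrium whose energy grows slowly enough has the Flamant, Boussinesq or Kelvin solution as its far field, and we construct such equilibria for polyconvex energies. The main step recovers the linear equilibrium equations in the reference configuration, up to an error controlled by the energy, by composing outer variations with the inverse of a Lipschitz truncation of $y$.
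\end{abstract}
\maketitle

\section{Introduction}

The response of a linear elastic medium to a point force is classical in three geometries: the whole space (Kelvin), the half-space (Boussinesq and Cerruti) and the plane wedge (Flamant). In each of them, the displacement $u_f$ due to a force $f$ at the origin has a gradient that is homogeneous of degree $1-n$. These solutions violate the hypothesis under which their equations were derived. The strain is large in a core of radius $\rho=|f|^{1/(n-1)}$, and the elastic energy is infinite. In this paper we prove that they are nevertheless correct according to nonlinear elasticity, and that the same is true for arbitrary concentrated loads on bodies of general shape. The total error is of order $\rho^n$, the volume of a single core.

The rigorous passage from nonlinear to linear elasticity by $\Gamma$-convergence is due to Dal Maso, Negri and Percivale \cite{DNP}; see \cite{ADD} for weak coercivity and \cite{MPT,MM} for traction problems. It requires the linear solution to have finite energy. Quantitative results based on the implicit function theorem, such as \cite{Zh,NS}, require more, namely that the strain be small at every point. For a point force, Simmonds and Warne \cite{SW} studied the nonlinear Boussinesq problem under the assumption that the linear solution is valid at large distances. The theory of nonlinear elliptic problems with measure data \cite{BG,DHM,KM} relies on monotonicity or on structure conditions of $p$-Laplacian type, which elastic energies do not satisfy.

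The closest result, and our starting point, is that of Engl, Plucinsky and Tobasco \cite{EPT}. They derive the Flamant solution in a truncated wedge from the leading term of the energy. For a force of size $F$, their error in the deformation gradient is $o(F\sqrt{\ell})$ in $L^2$, where $\ell\to\infty$ is the logarithm of the inverse core radius. This identifies the deformation on average over the $\ell$ scales outside the core. It does not identify it at a fixed distance from the tip, where the Flamant field has size $F$. In three dimensions the leading term of the energy says even less, as the core stores energy $F^{3/2}$ while the field at a fixed distance stores $F^2$. We therefore use the energy only to bound the nonlinear part of the stress, and we identify the deformation through the equilibrium equations, in a norm weaker than the energy norm.

\subsection{Setup}

\subsubsection{Elastic energy}
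Let $n\ge2$ and $p>1$, and put $\Phi(t)=\int_0^t\tau(1+\tau)^{p-2}\,d\tau$. This function is convex, and is comparable to $t^2$ for $t\le1$ and to $t^p$ for $t\ge1$. Write $d(F)$ for the distance from $F$ to $SO(n)$. We assume that $W:\R^{n\times n}\to[0,\infty]$ is Borel and that, for some $c,C>0$,
\begin{itemize}
\item[(W1)] $W(I)=0$ and $W(RF)=W(F)$ for all $R\in SO(n)$ and all $F$;
\item[(W2)] $W(F)\ge c\,\Phi(d(F))$ for all $F$;
\item[(W3)] $W$ is of class $C^3$ near $I$;
\item[(W4)] $W((I+A)F)\le W(F)+C|A|(W(F)+1)$ for all $F$ and all $|A|\le c$.
\end{itemize}
Assumption (W4) is the integrated form of Ball's condition $|DW(F)F^T|\le C(W(F)+1)$ from \cite{Ba02}. It is compatible with an infinite cost of total compression. For example, if $p\ge2$, all four assumptions hold for the polyconvex density
\[
W(F)=\frac np\Big(\Big(\frac{|F|^2}{n}\Big)^{p/2}-1\Big)+\frac1{\det F}-1\quad\text{if }\det F>0,\qquad W(F)=\infty\quad\text{otherwise}.
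\]
The elasticity tensor $\C=D^2W(I)$ annihilates skew matrices and is positive definite on symmetric ones.

\subsubsection{Nonlinear problem}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, clamped on a closed set $\Gamma\subset\partial\Omega$. There are two cases:
\begin{itemize}
\item[(D)] $\Gamma\ne\emptyset$, and $\mathcal H^{n-1}(\Gamma\cap B_r(x))\ge cr^{n-1}$ for all $x\in\Gamma$ and $r\le\operatorname{diam}\Omega$;
\item[(N)] $\Gamma=\emptyset$.
\end{itemize}
A deformation $y\in W^{1,p}(\Omega;\R^n)$ is \emph{admissible} if $y=x$ on $\Gamma$ and $E(y)=\int_\Omega W(\nabla y)\,dx<\infty$. A dead load is a bounded linear functional $V$ on the displacements in $W^{1,p}$ that vanish on $\Gamma$. In case (N) it must vanish on constants. Every such load can be written as
\begin{equation}\label{eq:load}
V(\varphi)=\int_\Omega\ip{\sigma}{\nabla\varphi}\,dx
\end{equation}
for a matrix field $\sigma$, which is not unique. The total potential energy is $\cI(y)=E(y)-V(y-x)$.

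Given $\eta\ge0$, an admissible $y$ is an \emph{$\eta$-minimizer} if $\cI(y)\le\inf\cI+\eta$. A \emph{test function} is a Lipschitz map $\R^n\to\R^n$ that vanishes on $\Gamma$. An admissible $y$ is an \emph{equilibrium} if
\begin{equation}\label{eq:equil}
\liminf_{t\downarrow0}\frac{\cI(y+t\,\psi\circ y)-\cI(y)}t\ge0\quad\text{for every test function }\psi.
\end{equation}
If $W$ is $C^1$ on $\{\det F>0\}$ and infinite elsewhere, \eqref{eq:equil} is the weak form of the balance of Cauchy stress, as in \cite{Ba02}. Global and local minimizers are equilibria.

\subsubsection{Linear problem}
In case (D), let $X$ be the space of displacements that vanish on $\Gamma$, and let $R=I$. In case (N), let $X$ be the space of displacements with $\int_\Omega\skw\nabla\varphi\,dx=0$, and let $R=R(y)$ be a rotation closest to $\fint_\Omega\nabla y\,dx$. The \emph{linear solution} is the $u\in X$ with
\begin{equation}\label{eq:lin}
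\int_\Omega\ip{\C\nabla u}{\nabla\varphi}\,dx=V(R\varphi)\quad\text{for every test function }\varphi\in X.
\end{equation}
In case (N) this is the traction problem for the load as seen from the rotated body, with any net moment removed by a uniform skew stress.

By Korn's inequality, for each $g\in L^2(\Omega;\R^{n\times n})$ there is $\varphi\in X\cap W^{1,2}$, unique up to a constant, with $\int_\Omega\ip{\C\nabla\varphi-g}{\nabla\zeta}\,dx=0$ for all $\zeta\in X\cap W^{1,2}$. Write $Pg=\nabla\varphi$. We call $q\in(1,2]$ a \emph{regular exponent} if $P$ is bounded in the $L^q$ norm. This property concerns linear elasticity alone. For such $q$ and for $\sigma\in L^q$, problem \eqref{eq:lin} has a solution in $W^{1,q}$, unique up to a constant, and it is given by $\nabla u=P(R^T\sigma)$; see Section \ref{sec:linear}.

\subsection{Main results}
Write $n'=n/(n-1)$. The first result treats arbitrary measures.

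\begin{thm}\label{thm:measure}
Let $n\in\{2,3\}$ and $p>n$. If $n=3$, assume that $\Gamma=\emptyset$ or $\Gamma=\partial\Omega$. There is $q_0\in[1,n')$ such that the following statements hold for all $q\in(q_0,n')$. Let
\[
V(\varphi)=\e\int_{\overline\Omega}\varphi\cdot d\mu,
\]
where $\e>0$ and $\mu$ is an $\R^n$-valued measure of total variation one, with $\mu(\overline\Omega)=0$ in case \emph{(N)}.
\begin{enumerate}
\item[(I)] Every minimizer $y$ satisfies
\begin{align}
\int_\Omega|\nabla y-R(I+\nabla u)|^q\,dx&\le C\e^{n'},\label{eq:main}\\
\int_\Omega|\nabla y-R(I+1_{\{|\nabla u|\le1\}}\nabla u)|^2\,dx&\le C\e^{n'}.\label{eq:main2}
\end{align}
The constant is independent of $\mu$ and $\e$, and is invariant under dilations of the body.
\item[(II)] If $\mu$ has an atom outside $\Gamma$, then there is $c>0$ such that the left-hand side of \eqref{eq:main} is at least $c\,\e^{n'}$ for all small $\e$ and all minimizers.
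\item[(III)] Let $\e\to0$, and let $y_\e$ be $\eta_\e$-minimizers with $\eta_\e=o(\e^2)$, or equilibria with $E(y_\e)=o(\e^q)$. Then
\[
\|\nabla y_\e-R_\e(I+\nabla u_\e)\|_{L^q(\Omega)}=o(\e).
\]
\end{enumerate}
If $\partial\Omega$ is smooth and $\Gamma\in\{\emptyset,\partial\Omega\}$, one can take $q_0=1$.
\end{thm}

Since $u$ is proportional to $\e$, the relative error in \eqref{eq:main} is of order $\e^{n'/q-1}$. The range $q<n'$ is that in which the strain of a point force is integrable. The condition $p>n$ makes the work of a point force well defined; for softer materials, see Corollary \ref{cor:patch}.

The second result concerns the classical problems themselves. Let $\Omega$ be $\R^n$, a half-space, or a plane wedge of opening in $(0,2\pi)$, with vertex at the origin, and put $\Omega_L=\Omega\cap B_L$. The Kelvin, Boussinesq--Cerruti or Flamant solution $u_f$ satisfies
\begin{equation}\label{eq:uf}
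|\nabla u_f(x)|\le C|f||x|^{1-n}\quad\text{and}\quad\int_\Omega\ip{\C\nabla u_f}{\nabla\zeta}\,dx=f\cdot\zeta(0)
\end{equation}
for all $\zeta\in W^{1,p}$, $p>n$, with bounded support. (For anisotropic $\C$, see \cite{EPT} for the wedge and \cite{ADN} for the fundamental solution and Poisson kernel.) If $y$ has finite energy on bounded sets, define
\[
\Delta(\zeta)=\int_\Omega W(\nabla y+\nabla\zeta)-W(\nabla y)\,dx-f\cdot\zeta(0).
\]
We call $y$ a \emph{minimizer on bounded sets} if $\Delta(\zeta)\ge0$ for all such $\zeta$. We call it an \emph{equilibrium} if $\liminf_{t\downarrow0}\Delta(t\,\psi\circ y)/t\ge0$ whenever $\psi$ is Lipschitz and both $\psi$ and $\psi\circ y$ have bounded support.

\begin{thm}\label{thm:cone}
Let $n\in\{2,3\}$, $p>n$ and $f\in\R^n$. Let $q\in(1,n')$ be arbitrary if $\Omega$ is $\R^n$ or a half-space, and close enough to $2$ if $\Omega$ is any other wedge.
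\begin{enumerate}
\item[(I)] If $W$ is polyconvex, i.e., a lower semicontinuous convex function of the minors of $F$, then there is a minimizer on bounded sets with
\[
\int_\Omega|\nabla y-I-\nabla u_f|^q\,dx\le C|f|^{n'},
\]
where $C$ is independent of $f$.
\item[(II)] Let $y$ be any equilibrium with $\int_{\Omega_L}W(\nabla y)\,dx=O(L^\gamma)$ as $L\to\infty$, where $0\le\gamma<n-(n-1)q$. Then there is $R\in SO(n)$ such that
\[
\int_{\Omega_L}|\nabla y-R(I+\nabla u_{R^Tf})|^q\,dx=O(L^\gamma).
\]
\end{enumerate}
\end{thm}

By homogeneity, $\int_{\Omega_L}|\nabla u_f|^q\,dx$ is a multiple of $L^{n-(n-1)q}$, so both parts say that the classical solution is the far field. In the half-space every $\gamma<1$ is allowed. For the materials considered here, this proves the far-field assumption of \cite{SW}, in an integral sense, for all equilibria of finite energy.

Both theorems come from the argument behind the following inequality, which applies to general loads in any dimension. Given $q$, define
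\[
s=\min\{2q,q'\},\qquad m=\max\{q,p'\},\qquad
\omega(t)=\begin{cases}t^s&t\le1\\ t^m&t>1\end{cases},\qquad N(\sigma)=\int_\Omega\omega(|\sigma|)\,dx.
\]

\begin{thm}\label{thm:general}
Let $\Omega$ be bounded, let $q\le p$ be a regular exponent, and let $V$ be given by \eqref{eq:load} with $\sigma\in L^m$. Then
\[
\int_\Omega|\nabla y-R(I+\nabla u)|^q\,dx\le C\begin{cases}
N(\sigma)+\eta+\eta^{q/2}|\Omega|^{1-q/2}&\text{if $y$ is an $\eta$-minimizer}\\
N(\sigma)+E(y)&\text{if $y$ is an equilibrium}
\end{cases}.
\]
The constant depends only on $W$, $q$, $\Omega$ and $\Gamma$, and is invariant under dilations.
\end{thm}

\begin{cor}\label{cor:patch}
In case \emph{(D)}, let $q<n'$ be a regular exponent with $q\le p$. Consider surface tractions supported on a small patch $\partial\Omega\cap B_\delta(x_0)$ and bounded by $(\rho/\delta)^{n-1}$, where $\rho\ge\delta$. Then minimizers satisfy
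\[
\int_\Omega|\nabla y-I-\nabla u|^q\,dx\le C\rho^n\begin{cases}1&p>n\\1+\log(\rho/\delta)&p=n\\(\rho/\delta)^{\frac{n-p}{p-1}}&p<n\end{cases}.
\]
If two tractions on the patch are bounded by $\tau$ and have the same resultant, then their minimizers satisfy $\int_\Omega|\nabla y_1-\nabla y_2|^q\,dx\le C(\tau)\delta^n$.
\end{cor}

The last statement is a form of Saint-Venant's principle for finite elasticity, valid for tractions of any size. A resultant of order $\delta^{n-1}$ contributes the much larger amount $\delta^{(n-1)q}$. The power $\delta^n$ is what one obtains by integrating the decay law $\min\{1,(\delta/r)^n\}$ of the linear von Mises--Sternberg principle \cite{Ste}.

\begin{rem}
For $n=2$, \eqref{eq:main2} is the counterpart of the estimate in \cite{EPT}, with an $L^2$ error $O(F)$ in place of $o(F\sqrt\ell)$. For quadratic growth and a force $F$ spread over a length $\delta$, Corollary \ref{cor:patch} gives the linear solution in $W^{1,q}$ as long as $\log(F/\delta)\ll F^{q-2}$. This allows exponentially small patches, whereas \cite{EPT} needs $\delta\ge F^{1+o(1)}$. There is no conflict with the conjecture in \cite{EPT} that the latter restriction is necessary, because that conjecture refers to the energy norm. On the other hand, \cite{EPT} does not need (W4), assumes less smoothness than (W3), and also treats a prescribed displacement of the tip, which we do not.
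\end{rem}

\begin{rem}
For mixed boundary conditions in three dimensions, the proof of Theorem \ref{thm:measure} applies whenever some $q<3/2$ is regular. We make no claim otherwise, and we make no claim about the pointwise regularity of $y$. Theorems \ref{thm:measure} and \ref{thm:general} remain true if the minimization is restricted to deformations that are injective almost everywhere. Indeed, the only competitors used are bi-Lipschitz maps and compositions of $y$ with bi-Lipschitz maps of $\R^n$.
\end{rem}

The proof has three steps. First, we compare $y$ with a Lipschitz truncation of the linear solution. Geometric rigidity makes the relative energy coercive, much as in the small-strain uniqueness argument of \cite{SS}. For a measure, this bounds the relative energy by $K\sim\e^{n'}$.

Second, we show that the linear equations hold up to an error $CK\|\nabla\varphi\|_{L^\infty}$ for every Lipschitz $\varphi$. The variation $y+t\varphi$ is not available, since it can make the determinant negative. Ball's variations $y+t\,\psi\circ y$ are available, and were used in \cite{MS} to pass to the limit in equilibria of plates. However, replacing $\nabla\psi(y)$ by $\nabla\psi(x)$ costs a derivative that we cannot afford. We take $\psi=\varphi\circ Y^{-1}$ instead, where $Y$ is a bi-Lipschitz map that agrees with $y$ off a set of measure $CK$. Then $\psi\circ y=\varphi$ off that set.

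Third, we use duality, in the manner of Stampacchia \cite{Sta}. The dual solution lies only in $W^{1,q'}$, and truncating it at the level $K^{-1/q'}$ gives the error $K^{1/q}$. This is $o(\e)$ exactly when $q'>n$, and linear theory in Lipschitz domains provides such an exponent for $n=2,3$.

Sections \ref{sec:prelim} and \ref{sec:linear} adapt known tools. Section \ref{sec:general} proves Theorem \ref{thm:general}, Section \ref{sec:measure} proves Theorem \ref{thm:measure} and Corollary \ref{cor:patch}, and Section \ref{sec:cone} proves Theorem \ref{thm:cone}.

\subsection{Notation}
We use the Frobenius inner product $\ip{\cdot}{\cdot}$ and norm. The conjugate exponent of $r$ is $r'$, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. Unmarked integrals are over $\Omega$. We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of the load and the deformation. The Legendre transform $\Phi^*(t)$ is comparable to $t^2$ for $t\le1$ and to $t^{p'}$ for $t\ge1$. Both $\Phi$ and $\Phi^*$ are doubling, so $ab\le\theta\Phi(a)+C_\theta\Phi^*(b)$ for every $\theta>0$. Finally, $\cM g$ is the Hardy--Littlewood maximal function of $|g|1_\Omega$. The domain is bounded until Section \ref{sec:cone}.

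\section{Geometric rigidity and Lipschitz truncation}\label{sec:prelim}

For every $y\in W^{1,p}(\Omega;\R^n)$ there is $Q\in SO(n)$ such that
\begin{equation}\label{eq:FJM}
\int\Phi(|\nabla y-Q|)\,dx\lesssim\int\Phi(d(\nabla y))\,dx,
\end{equation}
with a dilation invariant constant. For $p\ge2$ this is the sum of the $L^2$ and $L^p$ forms of the Friesecke--James--M\"uller inequality \cite{FJM,CDM}, both of which hold with $Q$ a rotation closest to $\fint\nabla y$. For $p<2$ it follows from the $L^p+L^2$ form \cite[Theorem 1.1]{CDM}, by splitting $d(\nabla y)$ at the level one. The side conditions let us remove the rotation.

\begin{lem}\label{lem:rigid}
Let $w\in X\cap W^{1,p}$. In case \emph{(N)}, assume that $M=I+\fint\nabla w\,dx$ satisfies $|M-I|\le d(M)+\frac12$. Then
\[
\int\Phi(|\nabla w|)\,dx\lesssim\int\Phi(d(I+\nabla w))\,dx.
\]
\end{lem}
\begin{proof}
Take $Q$ from \eqref{eq:FJM} for $y=x+w$. By Jensen's inequality, it suffices to show that $|Q-I|\lesssim\fint|\nabla y-Q|\,dx$.

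In case (D) we argue as in \cite{DNP}. A nonzero matrix $A$ in the closed cone generated by $SO(n)-I$ has rank at least two, so $Ax$ is not $\mathcal H^{n-1}$-a.e.\ constant on $\Gamma$. By compactness, $|Q-I|\lesssim\min_b\int_\Gamma|x-Qx-b|\,d\mathcal H^{n-1}$. Since $y=x$ on $\Gamma$, the trace and Poincar\'e inequalities give the claim.

In case (N), $M$ is symmetric. If $|Q-I|\le1$, the identity $2\sym(Q-I)=-(Q-I)^T(Q-I)$ gives $|Q-I|\le2|\skw Q|\le2|Q-M|$. If $|Q-I|>1$, the bound $|Q-I|\le2|Q-M|+\frac12$ gives $|Q-I|\le4|Q-M|$.
\end{proof}

Next is the Lipschitz truncation of \cite{AF}, in a version that preserves the boundary condition.

\begin{lem}\label{lem:trunc}
Let $w\in W^{1,1}(\Omega;\R^n)$ vanish on $\Gamma$, let $\lambda>0$, and put $O=\{x\in\Omega:\cM\nabla w>\lambda\}$. There is a test function $w^\lambda$ with $|\nabla w^\lambda|\lesssim\lambda$ on $\R^n$, such that $w^\lambda=w$ and $\nabla w^\lambda=\nabla w$ a.e.\ in $\Omega\setminus O$. Moreover,
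\[
|O|\lesssim\frac1\lambda\int_{\{|\nabla w|>\lambda/2\}}|\nabla w|\,dx.
\]
The test functions in $X$ are dense in $X\cap W^{1,r}$ for $1<r<\infty$.
\end{lem}
\begin{proof}
In a Lipschitz domain, Poincar\'e's inequality on a chain of dyadic neighborhoods gives
\[
|w(x)-w(x')|\lesssim|x-x'|\big(\cM\nabla w(x)+\cM\nabla w(x')\big)
\]
at Lebesgue points. In case (D), let $r=\operatorname{dist}(x,\Gamma)$ and continue the chain from $x$ up to a Lipschitz neighborhood $U$ of size $Cr$ whose boundary contains a part of $\Gamma$ of measure at least $cr^{n-1}$. The trace and Poincar\'e inequalities give $\fint_U|w|\lesssim r\fint_U|\nabla w|$, and hence $|w(x)|\lesssim r\,\cM\nabla w(x)$. So the map equal to $w$ at the Lebesgue points outside $O$ and to zero on $\Gamma$ is $C\lambda$-Lipschitz. Extend it to $\R^n$ by Kirszbraun's theorem. The bound on $|O|$ is the weak type inequality for $\cM$. It implies $\nabla w^\lambda\to\nabla w$ in $L^r$ as $\lambda\to\infty$ if $w\in W^{1,r}$. This gives the density, after subtracting $(\fint\skw\nabla w^\lambda)x$ in case (N).
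\end{proof}

\section{The linear problem below the energy space}\label{sec:linear}

The operator $P$ is symmetric, because $\int\ip{Pg}{g'}\,dx=\int\ip{\C Pg}{Pg'}\,dx$. Hence, if $q$ is regular, $P$ is bounded on $L^r$ for every $r\in[q,q']$. By continuity, $\nabla u=P(R^T\sigma)$ solves \eqref{eq:lin} for all $\sigma\in L^q$. Uniqueness is contained in the first part of the next lemma.

\begin{lem}\label{lem:dual}
Let $q$ be regular. Every $e\in X\cap W^{1,q}$ satisfies
\[
\|\nabla e\|_q\lesssim\sup\Big\{\int\ip{\C\nabla e}{\nabla\varphi}\,dx:\ \varphi\in X\text{ is a test function},\ \|\nabla\varphi\|_{q'}\le1\Big\}.
\]
If $q\le p$, then also $N(P\sigma)\lesssim N(\sigma)$ for all $\sigma\in L^m$.
\end{lem}
\begin{proof}
Let $g\in L^{q'}$ and $\nabla\varphi=Pg$, so that $\|\nabla\varphi\|_{q'}\lesssim\|g\|_{q'}$. By density, the equation for $\varphi$ can be tested with $e$, which gives $\int\ip{g}{\nabla e}=\int\ip{\C\nabla e}{\nabla\varphi}$. Approximating $\varphi$ in $W^{1,q'}$ by test functions proves the first claim.

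For the second, note that $s,m\in[q,q']$. If $m\le s$, then $\omega(t)=\min\{t^s,t^m\}$, and we apply the $L^s$ bound to $\sigma1_{\{|\sigma|\le1\}}$ and the $L^m$ bound to the rest of $\sigma$. If $m>s$, then $\omega(t)$ is comparable to $t^s+t^m$, and we apply both bounds to $\sigma$.
\end{proof}

The following facts are obtained by known methods. We give the arguments in order to cover our boundary conditions and anisotropic $\C$.

\begin{prop}\label{prop:regular}
\emph{(i)} Some $q<2$ is regular. \emph{(ii)} If $n=3$ and $\Gamma\in\{\emptyset,\partial\Omega\}$, some $q<3/2$ is regular. \emph{(iii)} If $\partial\Omega$ is smooth and $\Gamma\in\{\emptyset,\partial\Omega\}$, every $q\in(1,2]$ is regular.
\end{prop}
\begin{proof}
Let $g\in L^2$ and $\nabla\varphi=Pg\not\equiv0$. Put $B=0$ in case (D) and $B=\fint\skw g\,dx$ in case (N). Then $\int\ip{\C\nabla\varphi-g+B}{\nabla\zeta}\,dx=0$ for all $\zeta\in W^{1,2}$ that vanish on $\Gamma$.

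\textit{Step 1: Proof of \emph{(i)}.} We follow Lewis \cite{Le}. Let $h=\cM\nabla\varphi$ and test with $\varphi^\lambda$ to get
\[
\int_{\{h\le\lambda\}}|\sym\nabla\varphi|^2\,dx\lesssim\lambda\int_{\{h>\lambda\}}h\,dx+\int|g-B|\min\{h,\lambda\}\,dx.
\]
For $q\in[3/2,2)$, multiply by $(2-q)\lambda^{q-3}$ and integrate over $\lambda>0$. The result is
\[
\int|\sym\nabla\varphi|^2h^{q-2}\,dx\lesssim(2-q)\|h\|_q^q+\|g\|_q\|h\|_q^{q-1}.
\]
The constants in Korn's inequality and the maximal theorem are bounded for these $q$. Thus $\|h\|_q\lesssim\|\sym\nabla\varphi\|_q$, and by H\"older's inequality the left-hand side above is at least $c\|h\|_q^q$. For $q$ near $2$ we conclude that $\|h\|_q\lesssim\|g\|_q$.

\textit{Step 2: Proof of \emph{(ii)} and \emph{(iii)}.} We use Shen's criterion \cite[Theorem 3.3]{Sh}. It states that an operator $P$ bounded on $L^2(\Omega)$ is bounded on $L^r$ for $2<r<r_1$ if, for some $1<\alpha_1<\alpha_2$,
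\[
\Big(\fint_{\Omega\cap U}|Pg|^{r_1}\Big)^{1/r_1}\lesssim\Big(\fint_{\Omega\cap\alpha_1U}|Pg|^2\Big)^{1/2}+\sup_{U'\supset U}\Big(\fint_{U'}|g|^21_\Omega\Big)^{1/2}
\]
whenever $g$ is bounded and vanishes on $\alpha_2U$. Here $U,U'$ are balls, $U$ is small, and either $U$ is centered on $\partial\Omega$ or $\alpha_2U\subset\Omega$. The last term dominates $|B|$. So it suffices to prove a reverse H\"older inequality for $k=|\nabla\varphi|+|B|$ in the region where $g=0$. There $\operatorname{div}\C\nabla\varphi=0$, and on $\partial\Omega$ either $\varphi=0$ or the traction is $-B\nu$. In the interior and at a smooth boundary, Schauder estimates give the inequality for every $r_1$. This proves (iii).

For (ii), we use \cite[Theorems 1.1 and 2.3]{GSS}. If $\operatorname{div}\C\nabla\varphi=0$ in a Lipschitz domain $Z$ with connected boundary, then for some constant skew matrix $A$ the nontangential maximal function $(\nabla\varphi-A)^*$ is bounded in $L^2(\partial Z)$ by the $L^2(\partial Z)$ norm of the traction. The same holds with the tangential gradient of $\varphi$ in place of the traction. The constants depend only on $\C$ and the Lipschitz character of $Z$. Let $Z_t$ be the part of $\Omega$ in a coordinate cylinder of size $t$ at a boundary point. By Fubini's theorem, there is $t\in(r,2r)$ for which the relevant boundary data on $\partial Z_t$ have $L^2$ norm at most $Cr(\fint_{Z_{2r}}k^2)^{1/2}$. Also $\|F\|_{L^3(Z_t)}\lesssim\|F^*\|_{L^2(\partial Z_t)}$ for any $F$, because $\{|F|>\lambda\}$ lies in the tent over $\{F^*>\lambda\}$ and so has volume at most $C\mathcal H^2(\{F^*>\lambda\})^{3/2}$. Since $|A|\le\fint_{Z_t}(|\nabla\varphi|+|\nabla\varphi-A|)$, we obtain
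\[
\Big(\fint_{Z_r}k^3\Big)^{1/3}\lesssim\Big(\fint_{Z_{2r}}k^2\Big)^{1/2}.
\]
Gehring's lemma improves the exponent $3$ to some $r_1>3$. Thus $P$ is bounded on $L^r$ for some $r>3$, and by symmetry on $L^{r'}$.
\end{proof}

\section{The error inequality}\label{sec:general}

Let $q$ and $\sigma$ be as in Theorem \ref{thm:general}. Replacing $(y,\sigma)$ by $(R^Ty,R^T\sigma)$ preserves $E$, $N$, and the property of being an $\eta$-minimizer or an equilibrium. So we assume that $R=I$. Then $y-x\in X$, since a matrix whose closest rotation is $I$ is symmetric.

Fix $r_0\in(0,1)$ such that $W$ is $C^3$ and at most one on $\{|F-I|\le2r_0\}$, and write $W_+=\max\{W-1,0\}$. The constant $\kappa\le\min\{r_0/2,1/10\}$ will be fixed in Proposition \ref{prop:energy}.

\subsection{The relative energy}
For $|A|\le r_0$, define
\[
G(A,H)=W(I+A+H)-W(I+A)-\ip{DW(I+A)}{H}.
\]

\begin{lem}\label{lem:G}
For $|A|\le r_0$ and all $H$,
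\[
c\big(\Phi(d(I+H))+W_+(I+A+H)\big)-C|A|\Phi(|H|)\le G(A,H)\le C\big(\Phi(|H|)+W_+(I+A+H)\big).
\]
\end{lem}
\begin{proof}
If $|H|\le r_0$, then $W_+(I+A+H)=0$ and
\[
G(A,H)=\int_0^1(1-t)\ip{D^2W(I+A+tH)H}{H}\,dt=W(I+H)+O(|A||H|^2),
\]
so the claim follows from (W2). If $|H|>r_0$, then $1+|H|\lesssim\Phi(|H|)$ and $G(A,H)=W(I+A+H)+O(|A|\Phi(|H|))$. It remains to note that $\Phi(d(I+H))\lesssim W(I+A+H)+|A|^2$.
\end{proof}

\begin{prop}\label{prop:energy}
If $\kappa$ is small enough, there is a test function $z\in X$ with $|\nabla z|\le\kappa$ on $\R^n$ and
\begin{equation}\label{eq:z}
\int\Phi^*(|\nabla u-\nabla z|)+|\nabla z|^{2q}\,dx\lesssim N(\sigma),
\end{equation}
such that $w=y-x-z$ satisfies
\begin{equation}\label{eq:energy}
c\int\Phi(|\nabla w|)+W_+(\nabla y)\,dx\le\cI(y)-\cI(x+z)+CN(\sigma).
\end{equation}
\end{prop}
\begin{proof}
\textit{Step 1: Truncation of the linear solution.} Apply Lemma \ref{lem:trunc} to $u$, with $\lambda$ a small multiple of $\kappa$. Since $N(\nabla u)\lesssim N(\sigma)$ and $m\ge p'$, the exceptional set satisfies $\int_O(1+|\nabla u|^{p'})\,dx\lesssim N(\sigma)$. Off this set, $\nabla u^\lambda=\nabla u$ and $|\nabla u|\le1$. As $s\le2q$, \eqref{eq:z} holds for $u^\lambda$, and in case (D) we take $z=u^\lambda$. In case (N) we take $z=u^\lambda-Ax$, where
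\[
A=\fint\skw\nabla u^\lambda\,dx=\fint\skw(\nabla u^\lambda-\nabla u)\,dx.
\]
Then $|A|\lesssim\lambda$ and $|\Omega||A|\lesssim N(\sigma)$, so \eqref{eq:z} persists.

\textit{Step 2: Coercivity.} We have $w\in X\cap W^{1,p}$ and $\sigma,\nabla u\in L^{p'}$. By density, \eqref{eq:lin} holds with $\varphi=w$. Therefore
\begin{equation}\label{eq:J}
\cI(y)-\cI(x+z)=\int G(\nabla z,\nabla w)+\ip{S}{\nabla w}\,dx,\qquad S=DW(I+\nabla z)-\C\nabla u.
\end{equation}
Lemma \ref{lem:rigid} applies to $w$, because in case (N) the matrix $M$ is within $\kappa$ of $\fint\nabla y$, whose closest rotation is $I$. Together with Lemma \ref{lem:G}, it gives
\[
\int G(\nabla z,\nabla w)\,dx\ge(c-C\kappa)\int\Phi(|\nabla w|)+W_+(\nabla y)\,dx
\]
with constants independent of $\kappa$. Fix $\kappa$ so that $C\kappa\le c/2$. Finally, $|S|\lesssim|\nabla z|^2+|\nabla u-\nabla z|$ and $2q\le4$, so $\int\Phi^*(|S|)\,dx\lesssim N(\sigma)$ by \eqref{eq:z}. Young's inequality gives \eqref{eq:energy}.
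\end{proof}

\subsection{Equilibrium in the reference configuration}\label{ssec:EL}
In this subsection $y$ is admissible, $z$ is any test function with $|\nabla z|\le\kappa$ on $\R^n$, $w=y-x-z$, and $K>0$ is any number such that
\begin{equation}\label{eq:K}
\int\Phi(|\nabla w|)+W_+(\nabla y)+|\nabla z|^{2q}+\omega(|\sigma|)\,dx\le K.
\end{equation}
Of the hypotheses on $q$ we use only $1<q\le\min\{2,p\}$. We estimate the residual $T=\C(\nabla y-I)-\sigma$ of the linear equations.

\begin{lem}\label{lem:variation}
There is a bi-Lipschitz map $Y$ of $\R^n$ onto itself, with $|\nabla Y-I|\le2\kappa$, that agrees with $y$ off a subset of $\Omega$ of measure at most $CK$ and has the following property. If $\varphi$ is a test function with $|\nabla\varphi|\le\Lambda$ on $\R^n$, then $\psi=\varphi\circ Y^{-1}$ is a test function, and for $0<t\le c/\Lambda$,
\[
\frac{\cI(y+t\,\psi\circ y)-\cI(y)}t\le\int\ip{T}{\nabla\varphi}\,dx+C\big(\Lambda K+K^{1/q}\|\nabla\varphi\|_{q'}+t\|\nabla\varphi\|_2^2\big).
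\]
\end{lem}
\begin{proof}
\textit{Step 1: The variation.} Apply Lemma \ref{lem:trunc} to $w$, with $\lambda$ a small multiple of $\kappa$, and put $Y=x+z+w^\lambda$. Then $|O|\lesssim K$ and $|\nabla Y-I|\le2\kappa$. By the contraction principle, $Y$ is a bijection of $\R^n$ with a $2$-Lipschitz inverse. It fixes $\Gamma$ pointwise, so $\psi$ is a test function and $\zeta=\psi\circ y\in W^{1,p}$ vanishes on $\Gamma$.

On $\Omega\setminus O$ we have $y=Y$, so $\zeta=\varphi$ and $\nabla\zeta=\nabla\varphi$ a.e. On all of $\Omega$, absolute continuity on lines shows that at almost every point $|\nabla\zeta\,\xi|\le2\Lambda|\nabla y\,\xi|$ for all rational $\xi$, and hence for all $\xi\in\R^n$. At such a point,
\begin{equation}\label{eq:chain}
\nabla\zeta=A\nabla y\quad\text{for a matrix $A$ with }|A|\lesssim\Lambda.
\end{equation}

\textit{Step 2: The integrand off $O$.} Here $|\nabla y-I|\le2\kappa$ and $|t\nabla\varphi|\le r_0$. By Taylor expansion,
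\[
W(\nabla y+t\nabla\zeta)-W(\nabla y)-t\ip{\sigma}{\nabla\zeta}\le t\ip{T}{\nabla\varphi}+Ct\big(|\nabla z|^2|\nabla\varphi|+\Lambda\Phi(|\nabla w|)+t|\nabla\varphi|^2\big).
\]
By H\"older's inequality and \eqref{eq:K}, the error terms integrate to the stated bound.

\textit{Step 3: The integrand on $O$.} By \eqref{eq:chain} and (W4),
\[
W(\nabla y+t\nabla\zeta)-W(\nabla y)\le Ct\Lambda\big(1+W_+(\nabla y)\big).
\]
By \eqref{eq:chain}, Young's inequality and $m\ge p'$,
\[
|\ip{\sigma}{\nabla\zeta}|+|\ip{T}{\nabla\varphi}|\lesssim\Lambda(1+|\sigma|)(1+|\nabla w|)\lesssim\Lambda\big(1+\omega(|\sigma|)+\Phi(|\nabla w|)\big).
\]
Since $|O|\lesssim K$, these terms contribute at most $C\Lambda K$ to the difference quotient.
\end{proof}

\begin{prop}\label{prop:residual}
If $y$ is an equilibrium, then every test function $\varphi$ satisfies
\[
\Big|\int\ip{T}{\nabla\varphi}\,dx\Big|\lesssim K^{1/q}\|\nabla\varphi\|_{q'}.
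\]
If $y$ is an $\eta$-minimizer with $\eta\le K$, the same holds with $K^{1/q}+\eta^{1/2}|\Omega|^{1/q-1/2}$ in place of $K^{1/q}$.
\end{prop}
\begin{proof}
Let $\|\nabla\varphi\|_{q'}=1$, and apply Lemma \ref{lem:trunc} to $\varphi$ with $\lambda=K^{-1/q'}$. The exceptional set $O'$ has measure $|O'|\lesssim\lambda^{-q'}=K$, and so $\|\nabla\varphi^\lambda\|_{q'}\lesssim1$. Since $q\le p$ and $q\le m$, we have $|T|^q\lesssim1+\Phi(|\nabla w|)+\omega(|\sigma|)$. Hence
\[
\Big|\int\ip{T}{\nabla\varphi-\nabla\varphi^\lambda}\,dx\Big|\lesssim\|T\|_{L^q(O')}\lesssim K^{1/q}.
\]
Now apply Lemma \ref{lem:variation} to $\pm\varphi^\lambda$ with $\Lambda=C\lambda$, and note that $\lambda K=K^{1/q}$. For an equilibrium, sending $t\to0$ gives $|\int\ip{T}{\nabla\varphi^\lambda}\,dx|\lesssim K^{1/q}$. This includes the case $\eta=0$. For an $\eta$-minimizer with $\eta>0$, put $\beta=|\Omega|^{1/q-1/2}$, so that $\|\nabla\varphi^\lambda\|_2\lesssim\beta$. We get
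\[
\Big|\int\ip{T}{\nabla\varphi^\lambda}\,dx\Big|\lesssim K^{1/q}+\frac\eta t+t\beta^2,
\]
and the choice $t=\min\{c/\Lambda,\eta^{1/2}/\beta\}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
For an $\eta$-minimizer, take $z$ from Proposition \ref{prop:energy}. As $x+z$ is admissible, \eqref{eq:z} and \eqref{eq:energy} give \eqref{eq:K} for every $K>C(N(\sigma)+\eta)$. For an equilibrium, take $z=0$. Then Lemma \ref{lem:rigid} gives \eqref{eq:K} for every $K>C(N(\sigma)+E(y))$.

In both cases $e=y-x-u$ belongs to $X\cap W^{1,q}$, and \eqref{eq:lin} shows that
\[
\int\ip{\C\nabla e}{\nabla\varphi}\,dx=\int\ip{T}{\nabla\varphi}\,dx
\]
for all test functions $\varphi\in X$. The estimate follows from Proposition \ref{prop:residual} and Lemma \ref{lem:dual}. Under a dilation by $L$, with $y$ replaced by $Ly(\cdot/L)$ and $\sigma$ by $\sigma(\cdot/L)$, each of its terms is multiplied by $L^n$. So the constant is dilation invariant. \qed

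\section{Concentrated loads on a bounded body}\label{sec:measure}

We use the standard potential estimate for Lipschitz domains,
\begin{equation}\label{eq:potential}
\Big|\varphi(x)-\fint\varphi\Big|\lesssim\int\frac{|\nabla\varphi(x')|}{|x-x'|^{n-1}}\,dx'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By Proposition \ref{prop:regular} there is $q_0<n'$, equal to one in the smooth case, such that every $q\in(q_0,n')$ is regular. As $q<n'\le n<p$, we have
\begin{equation}\label{eq:exponents}
m<n'<s.
\end{equation}

\textit{Step 1: Upper bounds.} The kernel in \eqref{eq:potential} belongs to the Lorentz space $L^{n',\infty}$, which is the dual of $L^{n,1}$. So the oscillation of $\varphi\in W^{1,p}$ is at most $C\|\nabla\varphi\|_{L^{n,1}}$. Since $\varphi$ vanishes on $\Gamma\neq\emptyset$ or else $\mu(\overline\Omega)=0$, it follows that $|V(\varphi)|\lesssim\e\|\nabla\varphi\|_{L^{n,1}}$. By the Hahn--Banach theorem, \eqref{eq:load} holds for a field $\sigma$ with
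\[
|\{|\sigma|>t\}|\lesssim(\e/t)^{n'}\quad\text{for all }t>0.
\]
Integrating in $t$ and using \eqref{eq:exponents} gives $N(\sigma)\lesssim\e^{n'}$. Theorem \ref{thm:general} now yields \eqref{eq:main} and part (III).

For \eqref{eq:main2}, reduce to $R=I$ and write $\nabla y-I=\nabla z+\nabla w$ as in Proposition \ref{prop:energy}. Since $p>2$, \eqref{eq:energy} gives
\begin{equation}\label{eq:wbound}
\int|\nabla w|^2+|\nabla w|^p\,dx\lesssim\e^{n'}.
\end{equation}
On $\{|\nabla u|\le1\}$ we bound $\nabla z-\nabla u$ by \eqref{eq:z}. The complement has measure at most $N(\nabla u)\lesssim\e^{n'}$, and $\nabla z$ is bounded. This proves \eqref{eq:main2}. A dilation by $L$ multiplies $\e$ by $L^{n-1}$, and so multiplies both sides of \eqref{eq:main} and \eqref{eq:main2} by $L^n$.

\textit{Step 2: Lower bound.} Here constants may depend on $\mu$. Let $\mu(\{x_0\})=f\ne0$ with $x_0\notin\Gamma$, and let $\varphi=(1-|x-x_0|/r)_+R^Tf$. In case (N), subtract the skew linear map that puts $\varphi$ in $X$. It has size $O(r^{n-1})$ and does not affect the left-hand side of \eqref{eq:lin}. For all $r$ below a threshold independent of $\e$, the right-hand side of \eqref{eq:lin} is at least $\e|f|^2/2$. Hence $\int_{\Omega\cap B_r(x_0)}|\nabla u|\,dx\ge c\,\e r$. Take $r=\theta\rho$, where $\rho^{n-1}=\e$ and $\theta<1$. By \eqref{eq:wbound} and H\"older's inequality,
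\[
\int_{\Omega\cap B_r(x_0)}|R^T\nabla y-I-\nabla u|\,dx\ge\big(c\theta-C\theta^n-C\theta^{n/p'}\big)\rho^n.
\]
As $p>n$, we have $n/p'>1$, so the bracket is positive for a fixed small $\theta$. Jensen's inequality on this set, whose volume is comparable to $\rho^n=\e^{n'}$, proves (II).
\end{proof}

\begin{rem}
In case (N), the rotations of the almost minimizers in (III) are selected as in the finite energy theory \cite{MM}. By Proposition \ref{prop:energy}, $\nabla y_\e-R_\e\to0$ in $L^p$. Comparing $y_\e$ with $Qx$ then gives $\int(Q-R_\e)x\cdot d\mu\le o(1)$ for every $Q\in SO(n)$. Thus each limit $R_0$ of $R_\e$ maximizes the work of $\mu$ among rotations, and $R_0^T\mu$ has no net moment.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:patch}]
Let $U\subset\Omega$ be a Lipschitz neighborhood of the patch of size comparable to $\delta$. The trace and Poincar\'e inequalities give
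\begin{equation}\label{eq:trace}
\int_{\partial\Omega\cap B_\delta(x_0)}\Big|\varphi-\fint_U\varphi\Big|\,d\mathcal H^{n-1}\lesssim\int_U|\nabla\varphi|\,dx.
\end{equation}
Average \eqref{eq:potential} over $U$, and use that $|\fint\varphi|\lesssim\|\nabla\varphi\|_1$ if $\varphi$ vanishes on $\Gamma$. With \eqref{eq:trace}, this shows that
\[
|V(\varphi)|\lesssim\int\Big(\frac{\rho}{\delta+|x-x_0|}\Big)^{n-1}|\nabla\varphi|\,dx.
\]
By the Hahn--Banach theorem we can take $|\sigma|\lesssim(\rho/(\delta+|x-x_0|))^{n-1}$. Here $s>n'$, while $m<n'$ if $p>n$ and $m=p'$ otherwise. Computing $N(\sigma)$ gives the first claim.

For the second, we may assume that $\tau\ge1$ and take $\rho^{n-1}=\tau\delta^{n-1}$. By the first claim, it suffices to compare the linear solutions. The two loads have the same resultant, so \eqref{eq:trace} gives $|V_1(\varphi)-V_2(\varphi)|\lesssim\tau\delta^{n/q}\|\nabla\varphi\|_{q'}$. By Lemma \ref{lem:dual}, $\|\nabla u_1-\nabla u_2\|_q^q\lesssim\tau^q\delta^n$.
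\end{proof}

\section{The nonlinear Flamant, Boussinesq and Kelvin problems}\label{sec:cone}

We now prove Theorem \ref{thm:cone}. If $\Omega$ is $\R^n$ or a half-space, let $U$ be a ball whose dilates $kU$ increase to $\Omega$. For any other wedge, let $U=\Omega_1$. By Proposition \ref{prop:regular}, the exponent $q$ in the theorem is regular for case (N) on $U$, and the norms of $P$ on $kU$ do not depend on $k$. Put $\sigma=\C\nabla u_f$ and $\rho=|f|^{1/(n-1)}$. By \eqref{eq:uf} and \eqref{eq:exponents}, $N(\sigma)\lesssim\rho^n$.

\subsection{Existence}
Suppose that $W$ is polyconvex and $f\ne0$. (If $f=0$, take $y=x$.) Subtract a constant from $u_f$ and cut it off inside a ball whose radius is a large fixed multiple of $\rho$. After extension to $\R^n$, this gives a map $z$ with $|\nabla z|\le\kappa$, such that $\nabla z=\nabla u_f$ on $\Omega\setminus B_{C\rho}$ and
\[
\int\Phi^*(|\nabla u_f-\nabla z|)+|\nabla z|^{2q}\,dx\lesssim\rho^n.
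\]
Let $J(w)$ be the integral in \eqref{eq:J} with $u=u_f$. By Lemma \ref{lem:G}, it converges absolutely for all $w$ with
\[
D(w)=\int\Phi(|\nabla w|)+W_+(I+\nabla z+\nabla w)\,dx<\infty.
\]

\begin{lem}\label{lem:exist}
The functional $J$ has a minimizer $w$ on $\{D<\infty\}$, and $D(w)\lesssim\rho^n$. The deformation $y=x+z+w$ is a minimizer on bounded sets.
\end{lem}
\begin{proof}
Apply \eqref{eq:FJM} to $x+w$ on $\Omega_L$. Since $\nabla w\in L^2\cap L^p$, the rotations tend to $I$ as $L\to\infty$. By Fatou's lemma, the conclusion of Lemma \ref{lem:rigid} holds on $\Omega$. As in Proposition \ref{prop:energy}, we deduce for small $\kappa$ that $J(w)\ge cD(w)-C\rho^n$. Also $J(0)=0$.

A minimizing sequence with $w_k(0)=0$ therefore has a subsequence with $\nabla w_k\rightharpoonup\nabla w$ in $L^2\cap L^p$. The term with $S\in L^2+L^{p'}$ converges. The integral of $G$ over $\Omega_L$ is weakly lower semicontinuous, by polyconvexity and $p>n$ \cite{Ba77}. By Lemma \ref{lem:G}, the integral of $G$ over $\Omega\setminus B_L$ is at least $-C\sup_{\Omega\setminus B_L}|\nabla z|\,D(w_k)$. Hence
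\[
\int_{\Omega_L}G(\nabla z,\nabla w)\,dx+\int\ip{S}{\nabla w}\,dx\le\inf J+o(1)\quad\text{as }L\to\infty.
\]
Lemma \ref{lem:G} shows that $D(w)<\infty$, and then $J(w)=\inf J\le0$. Finally, let $\zeta\in W^{1,p}$ have bounded support and $\Delta(\zeta)<\infty$. By \eqref{eq:uf}, $\Delta(\zeta)=J(w+\zeta)-J(w)\ge0$.
\end{proof}

\subsection{The far field}
We treat both parts of Theorem \ref{thm:cone} together.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
\textit{Step 1: Normalization.} In part (II), apply \eqref{eq:FJM} on $\Omega_{2^j}$ to get rotations $Q_j$ with $|Q_{j+1}-Q_j|^2=O(2^{j(\gamma-n)})$. They converge to a rotation $R$ at the same rate, so $\int_{\Omega_L}\Phi(|\nabla y-R|)\,dx=O(L^\gamma)$. Replace $(y,f)$ by $(R^Ty,R^Tf)$, and take $z=0$ and $w=y-x$. In part (I), take $y$, $z$ and $w$ from Lemma \ref{lem:exist}, and $\gamma=0$.

In both parts $y=x+z+w$ is an equilibrium, and there is $K_0>0$ such that \eqref{eq:K} holds on $\Omega_{8L}$ with $K=K_0L^\gamma$ for all large $L$. In part (I), $K_0\lesssim\rho^n=|f|^{n'}$. With $e=y-x-u_f$, it is enough to prove that
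\begin{equation}\label{eq:goal}
\|\nabla e\|_{L^q(\Omega_L)}\lesssim(K_0L^\gamma)^{1/q}\quad\text{for all large }L.
\end{equation}
By Morrey's inequality, $|y(x)-x|=o(|x|)$ as $|x|\to\infty$.

\textit{Step 2: The residual.} We claim that for large $L$ and all $\varphi\in W^{1,q'}$ supported in $B_L$,
\begin{equation}\label{eq:local}
\Big|\int\ip{\C\nabla e}{\nabla\varphi}\,dx\Big|\lesssim(K_0L^\gamma)^{1/q}\|\nabla\varphi\|_{q'}.
\end{equation}
We may take $\varphi$ Lipschitz with $\|\nabla\varphi\|_{q'}=1$. Apply Section \ref{ssec:EL} on $\Omega_{8L}$ with $\Gamma=\emptyset$, where $T=\C\nabla e$. By scaling, its constants are independent of $L$. The proof of Proposition \ref{prop:residual} uses equilibrium only for $\psi=\pm\varphi^\lambda\circ Y^{-1}$, so we need only check the supports of these maps.

Outside $B_{2L}$ we have $\cM\nabla\varphi\lesssim L^{-n/q'}$, which is less than $\lambda=K^{-1/q'}$ because $K=o(L^n)$. So $\varphi^\lambda$ vanishes on $\Omega_{8L}\setminus B_{2L}$, and its extension can be chosen with support in $B_{3L}$ and gradient at most $C\lambda$. Next, $Y=y$ at some point of $\Omega_L$, so $|Y-x|\le o(L)+8\kappa L\le L$ on $B_{3L}$. Thus $\psi$ is supported in $B_{4L}$, and $\psi\circ y$ vanishes on all of $\Omega\setminus B_{5L}$. The variation is therefore allowed, and its effect on the energy of $\Omega_{8L}$ is $\Delta(t\,\psi\circ y)$. This proves \eqref{eq:local}.

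\textit{Step 3: The dual solution.} Let $g$ be supported in $\Omega_L$ with $\|g\|_{q'}=1$, and put $\theta=n(1/q-1/q')$. Then $\|g\|_q\lesssim L^\theta$, and
\[
\gamma<n-(n-1)q\le2-q\le\theta.
\]
Apply the operator $P$ of $kU$ to $g$ and pass to a weak limit as $k\to\infty$. Since $\fint_{kU}\skw g\to0$, we obtain $\varphi$ with $\|\nabla\varphi\|_{q'}\lesssim1$ and $\|\nabla\varphi\|_q\lesssim L^\theta$, such that
\begin{equation}\label{eq:dualcone}
\int\ip{\C\nabla\varphi-g}{\nabla\zeta}\,dx=0
\end{equation}
for all Lipschitz $\zeta$ with bounded support. By density this extends to $\zeta\in W^{1,q}$ with bounded support. Near a point with $|x|\ge2L$, on the scale $|x|$, the map $\varphi$ solves the homogeneous system and the boundary, if present, is flat and traction free. Local elliptic estimates give
\begin{equation}\label{eq:decay}
|\nabla\varphi(x)|\lesssim|x|^{-n/q}L^\theta\quad\text{for }|x|\ge2L.
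\end{equation}

\textit{Step 4: Summation over scales.} For $j\ge1$, let $L_j=2^jL$ and $A_j=\Omega_{2L_j}\setminus B_{L_j}$. Let $\chi_j$ be a cutoff function equal to one on $B_{L_j}$, supported in $B_{2L_j}$, with $|\nabla\chi_j|\lesssim1/L_j$. Put $\varphi_j=\chi_j(\varphi-\fint_{A_j}\varphi)$. The difference $\varphi_{j+1}-\varphi_j$ is constant on $\Omega_{L_j}$. By Poincar\'e's inequality and \eqref{eq:decay},
\[
\|\nabla\varphi_1\|_{q'}\lesssim1,\qquad\|\nabla\varphi_{j+1}-\nabla\varphi_j\|_{q'}\lesssim2^{-j\theta}.
\]
Apply \eqref{eq:local} to each of these pieces at its own scale. Since $\gamma/q<\theta$, the bounds can be summed, and
\begin{equation}\label{eq:sum}
\sup_j\Big|\int\ip{\C\nabla e}{\nabla\varphi_j}\,dx\Big|\lesssim(K_0L^\gamma)^{1/q}.
\end{equation}
Finally, test \eqref{eq:dualcone} with $\zeta=\chi_j(e-\fint_{A_j}e)$. The integrands $\ip{\C\nabla\varphi}{\nabla\zeta}$ and $\ip{\C\nabla e}{\nabla\varphi_j}$ differ only on $A_j$. By Poincar\'e's inequality,
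\[
\Big|\int\ip{g}{\nabla e}-\ip{\C\nabla e}{\nabla\varphi_j}\,dx\Big|\lesssim\sup_{A_j}|\nabla\varphi|\int_{A_j}|\nabla e|\,dx.
\]
We have $\int_{A_j}|\nabla w|^2\,dx=O(L_j^\gamma)$, while $\nabla z$ and $\nabla u_f$ are $O(|x|^{1-n})$. So the last integral is $O(L_j^{(n+\gamma)/2})$. By \eqref{eq:decay}, the right-hand side is $O(L_j^{(\gamma-\theta)/2})$, which tends to zero as $j\to\infty$ with $L$ fixed. Thus \eqref{eq:sum} bounds $\int\ip{g}{\nabla e}\,dx$, and taking the supremum over $g$ proves \eqref{eq:goal}.
\end{proof}

\end{document}
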